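\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathcal{T}}
\begin{document}

\title{{\huge \bf Tur\'an densities of hypergraph products}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The product $F*G$ of two uniform hypergraphs has as its edges the
unions of an edge of $F$ with an edge of $G$. Bollob\'as, Leader and
Malvenuto asked how the Tur\'an density $\pi$ behaves under products
and powers, and in particular for powers of complete hypergraphs. We
show that $1-\pi(F^d)=O(d\log d)\,h(F)^{-d}$ for every fixed $F$, where
$h(F)$ is the least number of edges in a homomorphic image of $F$. The
best previous factor was $d^2$. For the complete $(t-R)$-graph $F$ on
$t$ vertices, with $R\geq1$ and $d\geq2$ fixed, we determine the order
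of magnitude: $1-\pi(F^d)=\Theta(t^{1-Rd})$, which exceeds the
averaging bound by a factor of order $t$. For two simplices we show
that $1-\pi(F*G)$ has the order of the smaller of $1-\pi(F)$ and
$1-\pi(G)$. The exact order in $d$ for fixed $F$ remains open. We end
with some questions and a table of bounds.
\end{abstract}

\section{Introduction}

Suppose that $d$ disjoint triangles are drawn on a large vertex set.
Picking one side of each gives $3^d$ sets of $2d$ vertices. How sparse
can a family of $2d$-sets be if it must contain one of these $3^d$
sets, wherever the triangles are drawn? Averaging shows that its
density is at least $3^{-d}$. This paper concerns the factor that is
lost in bounds of this kind.

A {\em $k$-graph} is a $k$-uniform hypergraph. The hypergraphs we forbid
always have at least one edge and no isolated vertices. A {\em Tur\'an
system} for a $k$-graph $H$ is a family of $k$-subsets of
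$[n]=\{1,\ldots,n\}$ that contains an edge of every copy of $H$ in
$[n]$. Its {\em density} is its size divided by $\binom nk$. The least
possible density converges as $n\to\infty$, and we denote the limit by
$\sigma(H)$. Thus
$$
\sigma(H)=1-\pi(H),
$$
where $\pi(H)$ is the Tur\'an density of $H$; see \cite{K11} for a
survey. We write $K_t^{(r)}$ for the complete $r$-graph on $t$
vertices, and call $\Delta_t=K_t^{(t-1)}$ a {\em simplex}. Logarithms
are natural.

If $F_1,\ldots,F_d$ are uniform hypergraphs on disjoint vertex sets,
their {\em product} $F_1*\cdots*F_d$ has the edges
$A_1\cup\cdots\cup A_d$, where $A_i$ is an edge of $F_i$. The {\em
power} $F^d$ is the product of $d$ disjoint copies of $F$. Bollob\'as,
Leader and Malvenuto \cite[Problems 5 and 6]{BLM11} asked how
$\pi(F*G)$ compares with $\pi(F)$ and $\pi(G)$, and how $\pi(F^d)$
behaves, especially when $F$ is complete. The product of a complete
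hypergraph with a single edge is a {\em daisy}, a case studied by
Ellis, Ivan and Leader \cite{EIL24}.

The closest earlier work is that of Peji\'c \cite{P26}. A {\em
homomorphism} between $r$-graphs is a map of vertices that takes edges
to edges; in particular it is injective on each edge. Let $h(F)$ be the
least number of edges of an $r$-graph to which $F$ has a homomorphism.
For example, $h(K_t^{(r)})=\binom tr$ when $r\geq2$. Peji\'c proved
that if $F$ is an $r$-graph that is not $r$-partite, then
\begin{equation}\label{eqn:pejic}
h(F)^{-d}\ \leq\ \sigma(F^d)\ \leq\ C(F)\,d^2\,h(F)^{-d},
\end{equation}
and that in general $\sigma(F*G)\geq\sigma(G)/h(F)$. Together with de
Caen's bound $\sigma(K_t^{(r)})\geq\binom{t-1}{r-1}^{-1}$ from
\cite{dC83}, the second inequality gives
\begin{equation}\label{eqn:deCaen}
\sigma\big((K_t^{(r)})^d\big)\ \geq\ \frac tr\binom tr^{-d}.
\end{equation}
For a single simplex the averaging bound $\sigma(\Delta_t)\geq1/t$ has
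the right order: Pikhurko \cite{Pi25} proved that there is an absolute
constant $C_0$ with
\begin{equation}\label{eqn:pikhurko}
\sigma(\Delta_t)\leq C_0/t\qquad\mbox{for all }t\geq2.
\end{equation}

Section \ref{sec:asymptotics} gives a general upper bound for products
and draws two consequences. Theorem \ref{thm:fixed} replaces the factor
$d^2$ in (\ref{eqn:pejic}) by $d\log d$. Theorem \ref{thm:complete}
determines the order of $\sigma\big((K_t^{(t-R)})^d\big)$ for fixed $R$
and $d\geq2$, and shows that (\ref{eqn:deCaen}) is too small there by a
factor of order $t$. In Section \ref{sec:simplices} we find the order
of $\sigma(\Delta_s*\Delta_t)$ for all $s$ and $t$, and locate the
leading constant for $s=t$ between $1/2$ and $\log2$. These results
answer the two questions, up to constant factors, for the families just
named. They do not settle the questions in general: for fixed $F$ a gap
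of order $d\log d$ remains. Section \ref{sec:conclusion} discusses this
and other open problems.

\section{Asymptotic bounds}\label{sec:asymptotics}

The upper bound in (\ref{eqn:pejic}) is proved by coloring the
vertices, choosing sets of colors at random, and taking a union bound
over all colorings of $F^d$. Every set with a repeated color is put
into the system, so exponentially many colors are needed, and the union
bound then costs $d^2$. We keep this framework and change it in two
ways. First, a repeated color only raises the probability that a set is
chosen, which lets us use polynomially many colors. Second, we allow
the random choice to fail on some multisets of colors and repair the
failures afterwards. Completing a random partial cover by a ``patch''
whose members are charged at a higher rate is a device that Cooper,
Ellis and Kahng \cite{CEK02} used for covering codes.

Let $H$ be a $k$-graph with $v$ vertices, and let $m$ be a positive
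integer. A {\em type} is a multiset of $k$ colors from $[m]$. Let $\mu$
be the distribution of the type formed by $k$ independent uniformly
random colors. Under a coloring of vertices, the type of a $k$-set is
the multiset of its colors.

Let $S$ be a set of types. We say that $S$ {\em misses} a multiset
$\omega$ of $v$ colors if there is a coloring $\varphi:V(H)\to[m]$,
using each color as often as it occurs in $\omega$, under which no edge
of $H$ has its type in $S$. The {\em patch} of $S$ is the set of all
types contained in some multiset that $S$ misses.

\begin{prop}\label{prop:patch}
Let $S$ be a random set of types that misses each multiset of $v$
colors with probability at most $\eta$. Then
$$
\sigma(H)\ \leq\ \mathbf{E}\,\mu(S)+m^{v-k}\eta.
$$
\end{prop}
\begin{proof}
Fix an outcome $S$ and let $T$ be its patch. For $n$ divisible by $m$,
color $[n]$ so that each color is used $n/m$ times, and let $\T$
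consist of the $k$-sets whose type lies in $S\cup T$. Consider a copy
of $H$ in $[n]$, and let $\omega$ be the multiset of colors of its
vertices. If $S$ does not miss $\omega$, then some edge of the copy has
its type in $S$. If $S$ misses $\omega$, then every edge of the copy
has its type in $T$. So $\T$ is a Tur\'an system for $H$. Its density
tends to $\mu(S\cup T)$ as $n\to\infty$, whence
$\sigma(H)\leq\mu(S)+\mu(T)$.

A given type is contained in at most $m^{v-k}$ multisets of $v$ colors,
so it belongs to $T$ with probability at most $m^{v-k}\eta$. Taking
expectations completes the proof.
\end{proof}

Now let $H=F_1*\cdots*F_d$, and put
$$
Q=\prod_{i=1}^d h(F_i),\qquad \lambda=\max_i h(F_i)^2.
$$
The {\em excess} $j(\alpha)$ of a type $\alpha$ is $k$ minus the number
of distinct colors in $\alpha$. A coloring may give the edges of $H$
far fewer than $Q$ different types. The next lemma shows that when this
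happens, there are edges whose excess makes up for it.

\begin{lemma}\label{lem:excess}
For every coloring $\varphi:V(H)\to[m]$ there is an integer $J\geq0$
such that at least $Q/\lambda^J$ different types of excess at least $J$
occur among the edges of $H$.
\end{lemma}
\begin{proof}
Call a factor {\em improper} if one of its edges has two vertices of
the same color. Among the other factors, choose a maximal collection of
disjoint pairs such that the two factors in each pair use a common
color. Let $J$ be the number of improper factors plus the number of
chosen pairs, and call the remaining factors {\em free}. At most $2J$
factors are not free, and by maximality no two free factors use a
common color.

In each improper factor, fix an edge with a repeated color. For each
chosen pair, fix an edge in each of its two factors so that these two
edges share a color; this is possible because there are no isolated
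vertices. Let $B$ be the union of the fixed edges. Then $B$ contains
$J$ disjoint monochromatic pairs of vertices, so every edge of $H$
containing $B$ has a type of excess at least $J$.

On a free factor $F_i$ the coloring is injective on every edge, so it
is a homomorphism onto its image. The edges of $F_i$ therefore receive
at least $h(F_i)$ different sets of colors. Extend $B$ by one edge from
each free factor. From the type of the resulting edge of $H$ we can
recover the set of colors used in each free factor: remove the fixed
multiset of colors of $B$, and recall that the free factors have
disjoint palettes. So the number of types obtained is at least
$$
\prod_{F_i\ \mathrm{free}}h(F_i)\ \geq\ Q/\lambda^J. \qedhere
$$
\end{proof}

Types of large excess are rare enough that we can afford to favor them
exponentially.

\begin{lemma}\label{lem:moment}
For $\lambda\geq1$,
$\ \sum_\alpha\mu(\alpha)\lambda^{j(\alpha)}\leq\exp\big(\lambda k^2/(2m)\big)$.
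\end{lemma}
\begin{proof}
Reveal the $k$ random colors one at a time. The excess is the number of
steps at which an earlier color is repeated. Whatever has happened
before, step $i$ gives a repeat with probability at most $(i-1)/m$. The
sum is therefore at most
$$
\prod_{i=1}^k\left(1+\frac{(\lambda-1)(i-1)}{m}\right)
\ \leq\ \exp\left(\frac{\lambda k^2}{2m}\right). \qedhere
$$
\end{proof}

Let $N(H)=v!/|\mathrm{Aut}(H)|$ be the number of copies of $H$ on the
vertex set $[v]$. We can now state the general bound.

\begin{theorem}\label{thm:general}
Let $H=F_1*\cdots*F_d$ be a $k$-graph with $v$ vertices. For every
positive integer $m$,
$$
\sigma(H)\ \leq\ \frac1Q\left(1+\exp\left(\frac{\lambda k^2}{2m}\right)
\log\big(N(H)\,Q\,m^{v-k}\big)\right).
$$
\end{theorem}
\begin{proof}
Let $p=Q^{-1}\log\big(N(H)\,Q\,m^{v-k}\big)$. Put each type $\alpha$
into $S$ independently with probability
$\min\{1,p\lambda^{j(\alpha)}\}$. By Lemma \ref{lem:moment},
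$$
\mathbf{E}\,\mu(S)\ \leq\ p\exp\big(\lambda k^2/(2m)\big).
$$

Fix a coloring of $H$, and take $J$ from Lemma \ref{lem:excess}. If
$p\lambda^J\geq1$, then some edge certainly has its type in $S$.
Otherwise, the probability that no edge has its type in $S$ is at most
$$
(1-p\lambda^J)^{Q/\lambda^J}\ \leq\ \exp(-pQ).
$$

Now fix a multiset $\omega$ of $v$ colors, and color $[v]$ with it in
any way. Then $S$ misses $\omega$ if and only if one of the $N(H)$
copies of $H$ on $[v]$ has no edge with type in $S$. This has
probability at most
$$
\eta=N(H)\exp(-pQ)=\frac{1}{Q\,m^{v-k}},
$$
and Proposition \ref{prop:patch} gives the result.
\end{proof}

\subsection{Powers of a fixed hypergraph}

When $F$ is fixed, so is $\lambda$, and slightly more than $d^2$ colors
suffice.

\begin{theorem}\label{thm:fixed}
Let $F$ be an $r$-graph with $t$ vertices. As $d\to\infty$,
$$
\sigma(F^d)\ \leq\ \big(3t-2r-1+o(1)\big)\,\frac{d\log d}{h(F)^d}.
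$$
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:general} with $k=rd$, $v=td$, $Q=h(F)^d$ and
$m=\lceil d^2\log d\rceil$. The exponential factor is $1+o(1)$. Every
permutation of the factors gives an automorphism of $F^d$, so
$$
\log N(F^d)\ \leq\ \log\frac{(td)!}{d!}\ =\ (t-1)\,d\log d+O(d).
$$
Also $\log Q=O(d)$ and $(v-k)\log m=(2(t-r)+o(1))\,d\log d$. Adding
these three terms gives the stated bound.
\end{proof}

For the question about triangles with which we began, this gives a
family of density at most $(4+o(1))\,3^{-d}\,d\log d$.

\subsection{Complete hypergraphs of large uniformity}

We next let $F=K_t^{(t-R)}$, where $R\geq1$ and $t\geq R+2$, so that
$h(F)=\binom tR$. Here the patch matters. A union bound over all
colorings of $F^d$ would cost about $td\log m$, whereas Theorem
\ref{thm:general} pays $\log m$ only for the $Rd$ vertices outside an
edge. What is left is mainly the cost $\log N(F^d)$ of dividing a set
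of vertices among the factors. We first show that a cost of order $t$
cannot be avoided once there are two factors.

\begin{prop}\label{prop:lower}
If $F=K_t^{(t-R)}$ and $d\geq2$, then
$$
\sigma(F^d)\ \geq\ \frac{t}{(R+1)(2R+1)}\binom tR^{-d}.
$$
\end{prop}
\begin{proof}
Let $\T$ be a Tur\'an system for $F^d$ on $[n]$, where $n\geq td$, and
let $\rho$ be its density. Choose disjoint subsets $W,V_3,\ldots,V_d$
of $[n]$ uniformly at random, with $|W|=2t$ and $|V_i|=t$. Let $Z$ be
the number of members of $\T$ of the form
\begin{equation}\label{eqn:form}
(W\setminus X)\cup A_3\cup\cdots\cup A_d,
\end{equation}
where $X\subseteq W$, $|X|=2R$, $A_i\subseteq V_i$ and $|A_i|=t-R$. By
symmetry,
$$
\mathbf{E}Z=\rho\binom{2t}{2R}\binom tR^{d-2}.
$$

We claim that $Z>t/(R+1)$ always. Otherwise, select $R+1$ vertices from
each set $X$ that occurs in a member (\ref{eqn:form}) of $\T$. At most
$t$ vertices are selected, so some $t$-set $V_1\subseteq W$ contains
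them all. Put $V_2=W\setminus V_1$, and consider the copy of $F^d$ with
factors on $V_1,\ldots,V_d$. Each of its edges has the form
(\ref{eqn:form}) with $|X\cap V_1|=R$. None of them is in $\T$, which
is a contradiction.

Finally, binomial coefficients are log-concave, so
$$
\binom{2t}{2R}=\sum_{i=0}^{2R}\binom ti\binom t{2R-i}
\ \leq\ (2R+1)\binom tR^2.
$$
Comparing the two estimates for $Z$ gives the bound on $\rho$.
\end{proof}

The general upper bound matches this for fixed $R$ and $d$.

\begin{theorem}\label{thm:complete}
Let $R\geq1$, $t\geq R+2$, $d\geq2$ and $F=K_t^{(t-R)}$. Then
$$
\frac{t}{(R+1)(2R+1)}\ \leq\ \binom tR^d\sigma(F^d)\ \leq\
5td\log d+10R^2d\log t.
$$
In particular, for fixed $R$ and $d$ we have
$\sigma(F^d)=\Theta(t^{1-Rd})$ as $t\to\infty$.
\end{theorem}
\begin{proof}
The lower bound is Proposition \ref{prop:lower}. For the upper bound,
apply Theorem \ref{thm:general} with $m=\lambda k^2$. We have
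$$
Q\leq t^{Rd},\qquad m\leq t^{2R}(td)^2,\qquad v-k=Rd.
$$
A copy of $F^d$ on $[td]$ is determined by assigning each vertex to a
factor, so $N(F^d)\leq d^{\,td}$. Hence
\begin{align*}
\log\big(N(F^d)\,Q\,m^{v-k}\big)
&\leq (t+2R)\,d\log d+(2R+3)Rd\log t\\
&\leq 3td\log d+5R^2d\log t.
\end{align*}
The exponential factor is $\exp(1/2)<5/3$, and $1\leq\frac53R^2d\log t$.
The stated bound follows.
\end{proof}

\section{Products of two simplices}\label{sec:simplices}

For two simplices the problem becomes one about connectivity. Let $\T$
be a family of $(s+t-2)$-sets. For a set $W$ of $s+t$ vertices, define
the graph $\Gamma_W$ on $W$ by joining $x$ and $y$ when
$W\setminus\{x,y\}\in\T$. An edge of $\Delta_s*\Delta_t$ omits one
vertex from each factor. So $\T$ is a Tur\'an system for
$\Delta_s*\Delta_t$ if and only if, for every $W$, each partition of
$W$ into parts of sizes $s$ and $t$ is crossed by an edge of
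$\Gamma_W$. Moreover, if $\T$ has density $\rho$, then the average
number of edges of $\Gamma_W$ is $\rho\binom{s+t}2$.

\begin{theorem}\label{thm:twoSimplices}
For all $s,t\geq3$,
$$
\frac1{2(s+t)}\ \leq\ \sigma(\Delta_s*\Delta_t)\ \leq\ \frac{5C_0}{s+t},
$$
where $C_0$ is the constant in (\ref{eqn:pikhurko}). Consequently
$\sigma(\Delta_s*\Delta_t)$ is within absolute constant factors of
$\min\{\sigma(\Delta_s),\sigma(\Delta_t)\}$.
\end{theorem}
\begin{proof}
Assume $s\leq t$. If some $\Gamma_W$ has at most $t/2$ edges, then all
their endpoints fit into a part of size $t$, and that partition is not
crossed. So a Tur\'an system has density at least
$(t/2)/\binom{s+t}2\geq1/(2(s+t))$.

For the upper bound, put $a=\lfloor(s+t)/2\rfloor$ and
$b=\lceil(s+t)/2\rceil$. Take Tur\'an systems $\mathcal A$ for
$\Delta_a$ and $\mathcal B$ for $\Delta_b$ on $[n]$, of least density,
and apply a uniformly random permutation of $[n]$ to each. Let $\T$
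consist of the $(a+b-2)$-sets whose $a-1$ smallest elements form a
member of $\mathcal A$, or whose $b-1$ largest elements form a member
of $\mathcal B$. The expected density of $\T$ is at most the sum of the
densities of $\mathcal A$ and $\mathcal B$.

Given $W$, let $W_1$ consist of its $a$ smallest elements and $W_2$ of
its $b$ largest. There is a vertex $x_1\in W_1$ with
$W_1\setminus\{x_1\}\in\mathcal A$, and this vertex is adjacent in
$\Gamma_W$ to all of $W_2$. Likewise some $x_2\in W_2$ is adjacent to
all of $W_1$. Thus $\Gamma_W$ is connected, and $\T$ is a Tur\'an
system. Since $s+t\geq6$, we have $a\geq\frac25(s+t)$, and so
$$
\sigma(\Delta_s*\Delta_t)\ \leq\ \sigma(\Delta_a)+\sigma(\Delta_b)
\ \leq\ \frac{2C_0}{a}\ \leq\ \frac{5C_0}{s+t}.
$$
The last assertion follows from $1/u\leq\sigma(\Delta_u)\leq C_0/u$.
\end{proof}

When $s=t$, the graph $\Gamma_W$ need not be connected: one component
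with more than half of the vertices is enough. This leads to much
closer bounds. We use the following standard fact about the giant
component (see \cite{O98}). For $c>1$, let $\beta(c)$ be the positive
root of $\beta=1-\exp(-c\beta)$. For every $\varepsilon>0$ there is a
$\gamma>0$ such that, for large $n$, the random graph $G(n,c/n)$ has a
component with at least $(\beta(c)-\varepsilon)n$ vertices with
probability at least $1-\exp(-\gamma n)$. Note that $\beta$ is strictly
increasing and $\beta(2\log2)=1/2$.

\begin{theorem}\label{thm:square}
As $t\to\infty$,
$$
\frac1{2t-1}\ \leq\ \sigma(\Delta_t*\Delta_t)\ \leq\
\frac{\log2+o(1)}{t}.
$$
\end{theorem}
\begin{proof}
Suppose that some $\Gamma_W$ has fewer than $t$ edges. Then it has at
least $t+1$ components. List $t$ of them. By the pigeonhole principle
applied to partial sums, some nonempty run of consecutive components in
the list has total size divisible by $t$. This total is positive and
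less than $2t$, so it equals $t$, and we have found a partition that is
not crossed. Hence every Tur\'an system has density at least
$t/\binom{2t}2=1/(2t-1)$.

For the upper bound, fix $c>2\log2$ and apply Proposition
\ref{prop:patch} with $k=2t-2$, $v=2t$ and $m=t^4$. Put into $S$ every
type with a repeated color, and put in each other type independently
with probability $c/(2t)$. Then
$$
\mathbf{E}\,\mu(S)\ \leq\ \frac c{2t}+\frac{k^2}{2m}
\ \leq\ \frac c{2t}+\frac2{t^2}.
$$
Any two vertices of $\Delta_t*\Delta_t$ lie in a common edge, so $S$
never misses a multiset with a repeated color. If $\omega$ is a set of
$2t$ distinct colors, join $x,y\in\omega$ when
$\omega\setminus\{x,y\}\in S$. The resulting graph is distributed as
$G(2t,c/(2t))$. If it has a component with more than $t$ vertices, then
every partition of $\omega$ into two $t$-sets is crossed, and $S$ does
not miss $\omega$. Since $\beta(c)>1/2$, we may take
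$\eta=\exp(-2\gamma t)$ for some $\gamma>0$ and all large $t$. The
patch then costs at most $t^8\exp(-2\gamma t)=o(1/t)$. Letting $c$
decrease to $2\log2$ completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The main question left open is the growth of $h(F)^d\sigma(F^d)$ when
$F$ is fixed and not $r$-partite. The sequence is nondecreasing by
Peji\'c's product inequality, and it is $O(d\log d)$ by Theorem
\ref{thm:fixed}. We do not know whether it is unbounded, even for the
triangle. The term $\log N(F^d)$ in Theorem \ref{thm:general} already
has order $d\log d$, so a better upper bound would have to treat the
different copies of $F^d$ on one vertex set by something other than a
union bound.

Theorem \ref{thm:complete} concerns complete hypergraphs whose edges
omit few vertices. At the other extreme, when $r$ and $d\geq2$ are
fixed and $t$ is large, (\ref{eqn:deCaen}) and Theorem
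\ref{thm:general} place $\sigma\big((K_t^{(r)})^d\big)$ between
constant multiples of $t^{1-rd}$ and $t^{1-rd}\log t$. Is the logarithm
needed for the product of two complete graphs? It would also be of
interest to know whether $t\,\sigma(\Delta_t*\Delta_t)$ converges, and
to extend Theorem \ref{thm:twoSimplices} to three or more simplices of
very different sizes.

Table \ref{tab:bounds} collects the bounds on $\sigma(H)$ divided by
the averaging bound $1/Q$. Constant factors are omitted. They may
depend on $F$ in the first row and on $R$ in the second, and are
absolute in the third. The earlier lower bounds are those of
(\ref{eqn:pejic}) and the product inequality. The earlier upper bounds
in the last two rows are what the argument of \cite{P26} gives with a
suitable number of colors.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|c||c|c|}\hline
 & \multicolumn{2}{c||}{earlier} & \multicolumn{2}{c|}{now}\\
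$H$ & lower & upper & lower & upper\\ \hline\hline
$F^d$, $F$ fixed & $1$ & $d^2$ & $1$ & $d\log d$\\ \hline
$(K_t^{(t-R)})^d$, $d\geq2$ & $1$ & $d^2\,t\log t$ & $t$ & $t\,d\log d$\\ \hline
$\Delta_s*\Delta_t$, $3\leq s\leq t$ & $1$ & $t\log t$ & $s$ & $s$\\ \hline
\end{tabular}
\caption{Bounds on $Q\,\sigma(H)$, up to constant factors}
\label{tab:bounds}
\end{center}
\end{table}

\begin{thebibliography}{9}

\bibitem{BLM11} B.~Bollob\'as, I.~Leader and C.~Malvenuto, Daisies and
other Tur\'an problems, {\it Combin. Probab. Comput.} {\bf 20} (2011),
743--747.

\bibitem{dC83} D.~de~Caen, Extension of a theorem of Moon and Moser on
complete subgraphs, {\it Ars Combin.} {\bf 16} (1983), 5--10.

\bibitem{CEK02} J.~N.~Cooper, R.~B.~Ellis and A.~B.~Kahng, Asymmetric
binary covering codes, {\it J. Combin. Theory Ser. A} {\bf 100} (2002),
232--249.

\bibitem{EIL24} D.~Ellis, M.-R.~Ivan and I.~Leader, Tur\'an densities
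for daisies and hypercubes, {\it Bull. Lond. Math. Soc.} {\bf 56}
(2024), 3838--3853.

\bibitem{K11} P.~Keevash, Hypergraph Tur\'an problems, in {\it Surveys
in Combinatorics 2011}, Cambridge University Press, 2011, 83--139.

\bibitem{O98} N.~O'Connell, Some large deviation results for sparse
random graphs, {\it Probab. Theory Related Fields} {\bf 110} (1998),
277--285.

\bibitem{P26} M.~Peji\'c, A note on Tur\'an densities of daisies and
hypergraph products, arXiv:2611.25244, 2026.

\bibitem{Pi25} O.~Pikhurko, Constructions of Tur\'an systems that are
tight up to a multiplicative constant, {\it Adv. Math.} {\bf 464}
(2025), 110148.

\end{thebibliography}

\end{document}
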